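\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\begin{center}
{\Large\bf WKB solutions, topological recursion and Gromov-Witten invariants of $\mathbb{P}^1$: a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
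\end{center}

\begin{abstract}
O. Marchal proved that the determinantal correlation functions of the equation $\psi(x+\hbar)+\psi(x-\hbar)=x\psi(x)$ are computed by the topological recursion on the curve $y=\cosh^{-1}\frac x2$, and deduced a conjecture of B. Dubrovin and D. Yang on the Gromov-Witten invariants of $\mathbb{P}^1$. We give short proofs of both statements. The first follows from a single induction on the power of $\hbar$, without the topological type property. The second follows from the Okounkov-Pandharipande formula by Wick's theorem, because the resolvent of the relevant Jacobi matrix has rank one modulo polynomials. Neither the Toda hierarchy nor the Norbury-Scott correspondence is used.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General context}

The quantum curve of the Gromov-Witten theory of $\mathbb{P}^1$ \cite{DMNPS} is the difference equation
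\begin{equation}\label{QC}
\psi(x+\hbar)+\psi(x-\hbar)=x\,\psi(x).
\end{equation}
Its classical limit is the spectral curve $x=z+\frac1z$, $y=\ln z$, with branchpoints $z=\pm1$ and involution $\bar z=\frac1z$. For this curve the recursion of Eynard and Orantin \cite{EO} reads as follows.

\begin{definition}[Topological recursion]
Set $\omega_1^{(0)}=-y\,dx$ and $\omega_2^{(0)}=\frac{dz_1dz_2}{(z_1-z_2)^2}$. For $2g-2+n>0$ and a set $I$ of $n-1$ variables, set
\begin{equation}\label{TR}
\begin{split}
\omega_n^{(g)}(z_0,I)=\sum_{a=\pm1}\Res_{z\to a}\frac{\frac12\int_z^{\bar z}\omega_2^{(0)}(z_0,\cdot)}{(y(z)-y(\bar z))\,dx(z)}\Big(&\omega_{n+1}^{(g-1)}(z,\bar z,I)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega^{(g_1)}_{|I_1|+1}(z,I_1)\,\omega^{(g_2)}_{|I_2|+1}(\bar z,I_2)\Big).
\end{split}
\end{equation}
Here $y$ is any branch of $\ln z$ near $a$, the prime excludes the factors $\omega_1^{(0)}$, and $\omega^{(-1)}_{n+1}=0$.
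\end{definition}

On the other hand, the WKB solutions of \eqref{QC} define a $2\times2$ projector $M$, and the determinantal formulas of Berg\`ere and Eynard \cite{BE} turn $M$ into correlation functions $W_n$. The main result of Marchal \cite{M} has two parts:
\begin{enumerate}
\item[(A)] for all $n\geq1$, the coefficients of $W_n$ in $\hbar$ are the $\omega_n^{(g)}$ (Theorem \ref{ThmA});
\item[(B)] $M$ is the explicit matrix proposed by Dubrovin and Yang \cite{DY}, and their conjecture holds (Proposition \ref{Explicit} and Theorem \ref{ThmB}).
\end{enumerate}
In \cite{M}, (A) is obtained by checking the topological type property, including a parity condition and a leading order condition, and then applying theorems of \cite{BE,BBE}; see also \cite{BEM}. Part (B) then requires six binomial identities and the correspondence between the $\omega_n^{(g)}$ and Gromov-Witten invariants, conjectured by Norbury and Scott \cite{NS} and proved in \cite{DOSS}. Dubrovin, Yang and Zagier \cite{DYZ} gave another proof of the conjecture. It rests on the theorem that the partition function of $\mathbb{P}^1$ is a Toda tau-function and on the matrix resolvent formula for such tau-functions \cite{DY1,Y}.

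The proof of (A) given here relies on no outside theorem. The proof of (B) uses formula \eqref{OP} below, which is the geometric input, and standard facts on free fermions. The steps are the following:
\begin{itemize}
\item In section \ref{SecWKB}, we solve \eqref{QC} in a ring that records both the poles and the decay of all coefficients.
\item In section \ref{SecM}, we read off the properties of $M$ and show that the associated differential system is regular at the branchpoints.
\item In section \ref{SecDet}, we prove (A). We order the loop equations by the power of $\hbar$ instead of the genus, so that the parity and leading order conditions become consequences and need no proof of their own.
\item In section \ref{SecDY}, we prove (B). One identity, \eqref{RankOne}, gives both the series of Dubrovin and Yang and their enumerative meaning.
\end{itemize}

Several ideas are borrowed. The matrix $\Psi$ with half-integer shifts, and the statement that its differential system is regular at the branchpoints, come from \cite{M}. The loop equations are those of \cite{BE}, which we reprove, and the residue computation that solves them is the usual one \cite{EO,BEO}. The Jacobi matrix of section \ref{SecDY} is the Toda Lax operator of \cite{DY,DYZ}, and products of wave functions are used to describe $M$ in \cite{M,DYZ,Y}. The same operator underlies the discrete Bessel kernel of the Plancherel measure \cite{BOO,Ol}, which Okounkov derived by Wick's theorem \cite{Ok}. Section \ref{SecWick} is an analogue of that derivation for formal series at $x=\infty$. A different fermionic treatment of $\mathbb{P}^1$, by dressing operators, is given in \cite{OP2,A}.

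\subsection{Known results about Gromov-Witten invariants of $\mathbb{P}^1$}
\subsubsection{The formula of Okounkov and Pandharipande}

Let $\omega\in H^2(\mathbb{P}^1)$ be the class of a point. The connected stationary invariants
\[
\Big\langle\prod_{i=1}^n\tau_{k_i}(\omega)\Big\rangle_{g,d}=\int_{[\overline{\mathcal M}_{g,n}(\mathbb{P}^1,d)]^{\rm vir}}\prod_{i=1}^n\psi_i^{k_i}\,{\rm ev}_i^*(\omega)
\]
vanish unless $2g-2+2d=\sum k_i$. Their counterparts with possibly disconnected domains are given by a sum over partitions (\cite[Section 0.5]{OP}, with \cite{OP2}):
\begin{equation}\label{OP}
\Big\langle\prod_{i=1}^n\tau_{k_i}(\omega)\Big\rangle^\bullet_{d}=\sum_{|\lambda|=d}\Big(\frac{\dim\lambda}{d!}\Big)^2\prod_{i=1}^n\frac{\mathbf p_{k_i+1}(\lambda)}{(k_i+1)!},
\end{equation}
where $\mathbf p_m(\lambda)=\sum_{j\geq1}\big[(\lambda_j-j+\frac12)^m-(-j+\frac12)^m\big]+(1-2^{-m})\zeta(-m)$.

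\subsubsection{Dubrovin and Yang's conjecture}

Consider the generating series
\[
C_n(x_1,\dots,x_n)=\sum_{g,d\geq0}\hbar^{2g-2+n}\sum_{k_1,\dots,k_n\geq0}\Big\langle\prod_{i=1}^n\tau_{k_i}(\omega)\Big\rangle_{g,d}\ \prod_{i=1}^n\frac{(k_i+1)!}{x_i^{k_i+2}}
\]
and the matrix $\tilde M=\begin{pmatrix}1+\alpha&Q-P\\ Q+P&-\alpha\end{pmatrix}$, where
\begin{gather}
\alpha=\sum_{i\geq0}\frac{T_i}{i!\,(i+1)!},\qquad P=x\sum_{i\geq0}\frac{T_i}{(2i+1)\,i!^2},\qquad Q=\frac\hbar2\sum_{i\geq0}\frac{T_i}{i!^2},\label{aPQ}\\
T_i=\sum_{j\geq i}\frac{\hbar^{2(j-i)}}{4^jx^{2j+2}}\sum_{l=0}^i(-1)^l\binom{2i+1}{l}(2i+1-2l)^{2j+1}.\label{Ti}
\end{gather}
The conjecture asserts that, for $n\geq2$ and with $\sigma(n+1)=\sigma(1)$,
\begin{equation}\label{Conj}
C_n=\frac{(-1)^{n+1}}{n}\sum_{\sigma\in\mathfrak S_n}\frac{\Tr\big(\tilde M(x_{\sigma(1)})\cdots\tilde M(x_{\sigma(n)})\big)}{\prod_{i=1}^n(x_{\sigma(i)}-x_{\sigma(i+1)})}-\frac{\delta_{n,2}}{(x_1-x_2)^2}.
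\end{equation}

\begin{remark}
In \cite{DY,M}, the series $P$ and $Q$ are written using $\binom{2i}{l}-\binom{2i}{l-1}=\frac{2i+1-2l}{2i+1}\binom{2i+1}{l}$. Our signs are those of \cite{M}. The matrix of \cite{DY} is the transpose of $\tilde M$ conjugated by $\diag(1,-1)$, and the prefactor there is $-\frac1n$. The two versions are equivalent, since reversing a cycle multiplies its denominator by $(-1)^n$.
\end{remark}

\section{WKB solutions of the difference system}\label{SecWKB}

A prime denotes $\partial_x$, a bar denotes the substitution $z\mapsto1/z$, and $f^{(\chi)}$ is the coefficient of $\hbar^\chi$ in a series $f$. Shifts of $x$ by multiples of $\hbar$ are Taylor series.

\subsection{The scalar solutions}

Let $\cO$ be the ring of rational functions of $z$ with no pole on the Riemann sphere outside $\pm1$, and put
\[
w=z-\frac1z,\qquad \eps=\frac\hbar w,\qquad \cA=\cO[[\eps]].
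\]
The functions $1/w$ and $z^{\pm1}/w$ lie in $\cO$. We have $\hbar\partial_x=\eps z\partial_z$ and $z\partial_z\eps=-\frac xw\eps$. Hence $\hbar\partial_x$ maps $\eps^j\cA$ into $\eps^{j+1}\cA$, and maps $\ln z$ to $\eps$.

We look for a solution $\psi=\exp(\frac1\hbar\int p\,dx)$ with $p=\ln z+r$ and $r=\sum_{j\geq1}r_j\eps^j\in\eps\cA$. Logarithms and primitives are chosen locally. By Taylor's formula,
\begin{equation}\label{rho}
\rho_t:=\frac{\psi(x+t\hbar)}{\psi(x)}=\exp\Big(\sum_{j\geq1}\frac{t^j}{j!}(\hbar\partial_x)^{j-1}p\Big)\in z^t(1+\eps\cA).
\end{equation}
Equation \eqref{QC} becomes the equation $(\rho_1+\rho_{-1}-x)/w=0$ in $\eps\cA$. Its coefficient of $\eps^j$ is $r_j$ plus an element of $\cO$ determined by $r_1,\dots,r_{j-1}$. So there is exactly one solution $r$, and $r_1=-\frac{x}{2w}$. The other WKB solution, $\phi$, is obtained by replacing $p$ with $\bar p=-\ln z+\bar r$.

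\subsection{The matrix $\Psi$ and its determinant}

For $k\in\mathbb Z+\frac12$ write $\psi_k=\psi(x-k\hbar)$ and $\phi_k=\phi(x-k\hbar)$. Then
\begin{equation}\label{Sys}
\Psi=\begin{pmatrix}\psi_{-1/2}&\phi_{-1/2}\\ \psi_{1/2}&\phi_{1/2}\end{pmatrix}\quad\text{satisfies}\quad\Psi(x+\hbar)=L\Psi(x),\qquad L=\begin{pmatrix}x+\frac\hbar2&-1\\1&0\end{pmatrix}.
\end{equation}
The exponential factors cancel in $\det\Psi$, which is thus an invertible power series in $\hbar$. As $\det L=1$, it is annihilated by $e^{\hbar\partial_x}-1=(1+O(\hbar))\hbar\partial_x$, so it is constant. We rescale $\phi$ so that $\det\Psi=1$. Dividing by $\det \Psi$ gives
\[
\psi_k\phi_l=\frac{\rho_{-k}\,\bar\rho_{-l}}{\rho_{1/2}\,\bar\rho_{-1/2}-\rho_{-1/2}\,\bar\rho_{1/2}},
\]
and the denominator lies in $w(1+\eps\cA)$ by \eqref{rho}. This proves:

\begin{proposition}\label{Products}
For all $k,l\in\mathbb Z+\frac12$, we have $\psi_k\phi_l\in\frac{z^{l-k}}{w}(1+\eps\cA)$ and $\overline{\psi_k\phi_l}=-\psi_l\phi_k$.
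\end{proposition}

\section{The matrices $M$ and $D$}\label{SecM}
\subsection{The projector $M$}

Define the rank one projector
\begin{equation}\label{DefM}
M=\Psi\begin{pmatrix}1&0\\0&0\end{pmatrix}\Psi^{-1}=\begin{pmatrix}\psi_{-1/2}\\ \psi_{1/2}\end{pmatrix}\begin{pmatrix}\phi_{1/2}&-\phi_{-1/2}\end{pmatrix}.
\end{equation}
By Proposition \ref{Products}, its entries lie in $\cA$, and
\begin{equation}\label{PropM}
\bar M=1-M,\qquad M^{(0)}=\frac1w\begin{pmatrix}z&-1\\1&-1/z\end{pmatrix}.
\end{equation}

\subsection{The differential system near the branchpoints}

The matrix $D=\hbar\Psi'\Psi^{-1}$ is traceless. Differentiating the two columns of $\Psi$ gives
\begin{equation}\label{DPi}
D=\Pi M+\bar\Pi\bar M,\qquad \Pi=\diag\big(p(x+\tfrac\hbar2),\,p(x-\tfrac\hbar2)\big).
\end{equation}
Thus $D$ is the sum of $(M-\bar M)\ln z$ and a bar-invariant matrix over $\cA$.

For $a=\pm1$, let $y_a=\ln(z/a)$ be the branch vanishing at $z=a$, so that $\bar y_a=-y_a$. Let $D_a$ be obtained from $D$ by replacing $\ln z$ with $y_a$. Its coefficients are meromorphic near $z=a$ and bar-invariant, so they are meromorphic functions of $x$ near $2a$. By \eqref{Sys} and \eqref{DefM}, the matrix $D$ satisfies
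\begin{equation}\label{Compat}
\hbar M'=[D,M],\qquad D(x+\hbar)L-LD(x)=\hbar L'.
\end{equation}
So does $D_a$, because $D-D_a$ is a constant multiple of $2M-1$ and $M(x+\hbar)L=LM(x)$.

\begin{proposition}\label{Regular}
Every coefficient of $D_a$ is holomorphic at $x=2a$.
\end{proposition}

\begin{proof}
Suppose that $N=D_a^{(\chi)}$ is the first coefficient with a pole, and write $\equiv$ for equality modulo holomorphic functions. The second equation of \eqref{Compat} at order $\hbar^\chi$, and its trace at order $\hbar^{\chi+1}$, give
\[
[N,L^{(0)}]\equiv0,\qquad\Tr(N'L^{(0)})\equiv0.
\]
Since $N$ is traceless, the first column of the commutator has entries $N_{12}+N_{21}$ and $xN_{21}-2N_{11}$. Hence $N\equiv f\left(\begin{smallmatrix}x&-2\\2&-x\end{smallmatrix}\right)$, where $f\sim c\,(x-2a)^{-m}$ with $c\neq0$ and $m\geq1$. The trace condition becomes $(x^2-4)f'+xf\equiv0$. But this function has the nonzero leading term $2a(1-2m)c\,(x-2a)^{-m}$, a contradiction.
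\end{proof}

\section{Determinantal formulas}\label{SecDet}
\subsection{Definition of the correlation functions}

\begin{definition}[\cite{BE,M}]
Write $x_i=x(z_i)$ and $M_i=M(z_i)$. Set $\hW(z)=-\frac1\hbar\Tr(DM)$ and, for $n\geq2$,
\begin{equation}\label{DefW}
\hW(z_1,\dots,z_n)=\frac{(-1)^{n+1}}{n}\sum_{\sigma\in\mathfrak S_n}\frac{\Tr(M_{\sigma(1)}\cdots M_{\sigma(n)})}{\prod_{i=1}^n(x_{\sigma(i)}-x_{\sigma(i+1)})}.
\end{equation}
The correlation functions are $W_n=\hW(z_1,\dots,z_n)-\frac{\delta_{n,2}}{(x_1-x_2)^2}$.
\end{definition}

For $\chi\geq0$ we shall study the symmetric forms
\[
\varpi_\chi(z_1,\dots,z_n)=\hW^{(\chi)}(z_1,\dots,z_n)\,dx_1\cdots dx_n.
\]
Let $I$ be a set of $m$ generic points $z_i$. Starting every cycle at $z$, we get
\begin{equation}\label{MA}
\hW(z,I)=\Tr\big(M(z)A_I(x)\big),
\end{equation}
where $A_\emptyset=-D/\hbar$ and, for $m\geq1$, $A_I$ is the following sum over the orderings of $I$:
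\[
A_I(x)=(-1)^m\sum_{(i_1,\dots,i_m)}\frac{M_{i_1}\cdots M_{i_m}}{(x-x_{i_1})(x_{i_1}-x_{i_2})\cdots(x_{i_m}-x)}.
\]

\subsection{Pole structure}

\begin{proposition}\label{Poles}
We have $W_1^{(-1)}dx=\omega_1^{(0)}$ and $\varpi_0(z,z_1)=\omega_2^{(0)}(z,z_1)$. Every other $\varpi_\chi(z,I)$ is a rational form in $z$ with poles at most at $z=\pm1$.
\end{proposition}

\begin{proof}
Let $m=0$. By \eqref{DPi} and \eqref{PropM}, modulo $\eps^2\cA$ we have
\[
\Tr(DM)=\Tr(\Pi M)\equiv\ln z+\eps\Big(r_1+\frac{x}{2w}\Big)=\ln z.
\]
So $W_1+\frac1\hbar\ln z\in\hbar w^{-2}\cA$, and $dx/w^2$ has poles only at $\pm1$.

Let $m\geq1$. There is no pole at $z=0,\infty$, since $M$ has entries in $\cA$ and $A_I=O(x^{-2})$. It remains to examine $z=z_j$ and $z=\bar z_j$, where $M$ equals $M_j$ and $1-M_j$. If $m\geq2$, the pole of $A_I$ at $x_j$ is simple, with residue $[A_{I\setminus\{z_j\}}(x_j),M_j]$. The trace of this commutator against $M_j$ or $1-M_j$ is zero. If $m=1$, then $\hW=\Tr(MM_1)/(x-x_1)^2$ and
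\[
\Tr(MM_1)=1-\tfrac12\Tr\big((M-M_1)^2\big)=\tfrac12\Tr\big((M-\bar M_1)^2\big).
\]
For $\chi\geq1$ the coefficient of $\hbar^\chi$ therefore vanishes to second order at $z_1$ and $\bar z_1$. For $\chi=0$ it equals $\frac{(zz_1-1)^2}{zz_1ww_1}$, which gives $\omega_2^{(0)}$ because $x-x_1=\frac{(z-z_1)(zz_1-1)}{zz_1}$ and $dx=\frac wz\,dz$.
\end{proof}

\subsection{Loop equations}

Fix $a=\pm1$ and use $D_a$ in place of $D$ in $A_\emptyset$. The only effect on the correlation functions is that the leading term of $\hW(z)$ becomes $-y_a/\hbar$. By Proposition \ref{Regular}, all the $A_I$ now have coefficients holomorphic at $x=2a$.

\begin{proposition}\label{Loop}
Near $z=a$ we have
\begin{align}
\hW(z,I)+\hW(\bar z,I)&=\Tr A_I,\label{Lin}\\
\hW(z,\bar z,I)+\sum_{I_1\sqcup I_2=I}\hW(z,I_1)\hW(\bar z,I_2)&=\frac12\sum_{I_1\sqcup I_2=I}\big(\Tr A_{I_1}\Tr A_{I_2}-\Tr(A_{I_1}A_{I_2})\big).\label{Quad}
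\end{align}
In particular, the coefficients of both left-hand sides are holomorphic at $z=a$.
\end{proposition}

\begin{proof}
The first identity follows from \eqref{MA} and $M+\bar M=1$. For the second, we claim that
\begin{equation}\label{Arcs}
\hW(z,\bar z,I)=-\sum_{I_1\sqcup I_2=I}\Tr(MA_{I_1}\bar MA_{I_2}).
\end{equation}
In the sum \eqref{DefW} for $\hW(z,\tilde z,I)$, the points $z$ and $\tilde z$ cut each cycle into two arcs, containing $I_1$ and $I_2$. Let $\tilde z\to\bar z$. Summing over the orderings of a nonempty arc produces $A_{I_1}$ or $A_{I_2}$. An empty arc, together with the idempotents at its ends, produces one of the limits
\[
\frac{M(z)M(\tilde z)}{x-\tilde x}\to MM'=MA_\emptyset\bar M,\qquad\frac{M(\tilde z)M(z)}{\tilde x-x}\to-M'M=\bar MA_\emptyset M,
\]
where we used $M'=[M,A_\emptyset]$. This proves \eqref{Arcs}. In a basis where $M=\diag(1,0)$, the left-hand side of \eqref{Quad} is thus $\sum\big((A_{I_1})_{11}(A_{I_2})_{22}-(A_{I_1})_{12}(A_{I_2})_{21}\big)$. Symmetrizing in $I_1$ and $I_2$ gives the right-hand side.
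\end{proof}

\subsection{Reconstruction by the topological recursion}

\begin{theorem}\label{ThmA}
For all $n\geq1$,
\[
\Big(W_n+\frac{\delta_{n,2}}{(x_1-x_2)^2}\Big)dx_1\cdots dx_n=\sum_{g\geq0}\hbar^{2g-2+n}\,\omega_n^{(g)}(z_1,\dots,z_n).
\]
\end{theorem}

\begin{proof}
Let $\chi\geq0$ and $n=|I|+1$, with $(\chi,n)\neq(0,2)$. Put $R_0=0$ and, for $\chi\geq1$,
\[
R_\chi(z,I)=\varpi_{\chi-1}(z,\bar z,I)+\sum_{\substack{\chi_1+\chi_2=\chi-1\\ \chi_1,\chi_2\geq0}}\ \sum_{I_1\sqcup I_2=I}\varpi_{\chi_1}(z,I_1)\,\varpi_{\chi_2}(\bar z,I_2).
\]
The coefficient of $\hbar^{\chi-1}$ in the left-hand side of \eqref{Quad}, multiplied by $dx^2$, is
\[
R_\chi(z,I)+y_a\,dx\,\big(\varpi_\chi(z,I)-\varpi_\chi(\bar z,I)\big).
\]
Eliminate $\varpi_\chi(\bar z,I)$ using \eqref{Lin}. Since $dx/y_a$ is holomorphic at $a$, so is $\varpi_\chi(z,I)+\frac{R_\chi}{2y_adx}$. By Proposition \ref{Poles} and the residue theorem,
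\begin{equation}\label{Rec}
\varpi_\chi(z_0,I)=\sum_{a=\pm1}\Res_{z\to a}\frac{dz_0}{z-z_0}\,\frac{R_\chi(z,I)}{2y_a\,dx}
=\sum_{a=\pm1}\Res_{z\to a}\frac{\frac12\int_z^{\bar z}\omega_2^{(0)}(z_0,\cdot)}{(y(z)-y(\bar z))\,dx}\,R_\chi(z,I).
\end{equation}
The second equality comes from averaging over $z\mapsto\bar z$, under which $\frac{R_\chi}{2y_adx}$ is odd.

We show by induction on $\chi$, for all $n$ at once, that $\varpi_\chi(z_1,\dots,z_n)$ equals $\omega_n^{(g)}$ if $\chi=2g-2+n$ for an integer $g\geq0$, and vanishes otherwise. For $\chi=0$ this follows from $R_0=0$ when $n\neq2$, and from Proposition \ref{Poles} when $n=2$. Let $\chi\geq1$. By the induction hypothesis, a nonzero term of $R_\chi$ is either $\omega_{n+1}^{(g-1)}$ or a product $\omega^{(g_1)}_{|I_1|+1}\omega^{(g_2)}_{|I_2|+1}$ with $g_1+g_2=g$, and in both cases $\chi=2g-2+n$. So $R_\chi=0$ if there is no such $g$. Otherwise $R_\chi$ is the bracket in \eqref{TR}, because the conditions $\chi_1,\chi_2\geq0$ exclude exactly $\omega_1^{(0)}$. In both cases \eqref{Rec} completes the induction. The remaining term $\omega_1^{(0)}$ is given by Proposition \ref{Poles}.
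\end{proof}

\section{Proof of Dubrovin and Yang's conjecture}\label{SecDY}
\subsection{The Jacobi matrix}

We now expand at $z=\infty$, which embeds $\cA$ in $\mathbb C[\hbar][[x^{-1}]]$. To remove the exponential factors, set $u_k=\psi_k/\psi_{1/2}$ and $v_k=\psi_{1/2}\phi_k$. By \eqref{rho} and Proposition \ref{Products}, these are Laurent series in $1/x$:
\begin{equation}\label{uv}
u_k=x^{\frac12-k}\big(1+O(x^{-1})\big),\qquad v_k=x^{k-\frac32}\big(1+O(x^{-1})\big).
\end{equation}
Formula \eqref{DefM} reads $M=\xi\eta$, with the column $\xi=(u_{-1/2},u_{1/2})^T$ and the row $\eta=(v_{1/2},-v_{-1/2})$.

Define matrices indexed by $\mathbb Z+\frac12$ by $Xe_k=\hbar k\,e_k$, $Se_k=e_{k+1}$ and $J=X+S+S^{-1}$. Equation \eqref{QC} at the point $x-k\hbar$ gives the three-term recurrences
\begin{equation}\label{Three}
Ju=xu,\qquad Jv=xv.
\end{equation}
The next statement says that $(x-J)^{-1}$ equals the rank one matrix $(v_ku_l)$ modulo polynomials in $x$. Square brackets denote the extraction of a coefficient.

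\begin{proposition}
For all $m\geq0$ and $k,l\in\mathbb Z+\frac12$,
\begin{equation}\label{RankOne}
(J^m)_{kl}=[x^{-m-1}]\;v_k(x)\,u_l(x).
\end{equation}
\end{proposition}

\begin{proof}
Since $x^mv=J^mv$, it suffices to treat $m=0$. For $k\leq l$ the claim follows from \eqref{uv}. The sequence $k\mapsto v_ku_l-u_kv_l$ solves the recurrence \eqref{Three}. It vanishes at $k=l$, and equals $1$ at $k=l+1$ because $\det\Psi=1$. Its terms are therefore polynomials in $x$. So $[x^{-1}]\,v_ku_l$ is symmetric in $k$ and $l$, which settles the case $k>l$.
\end{proof}

\subsection{Comparing $M$ with $\tilde M$}

\begin{proposition}\label{Explicit}
The expansion of $M$ at $z=\infty$ is $\tilde M$.
\end{proposition}

\begin{proof}
Let $\varsigma=\frac2\hbar\sinh\frac{\hbar t}2$. As power series in $t$,
\[
e^{tJ}=\exp\big(\varsigma e^{\hbar t/2}S+\varsigma e^{-\hbar t/2}S^{-1}\big)\,e^{tX}.
\]
Indeed, $\partial_t(\varsigma e^{\pm\hbar t/2})=e^{\pm\hbar t}$ and $e^{\pm\hbar t}S^{\pm1}e^{tX}=e^{tX}S^{\pm1}$, so both sides solve $\partial_tF=FJ$ with $F(0)=1$. Let $\cL$ be the formal Laplace transform $t^m\mapsto m!\,x^{-m-1}$. For $k\leq l$ we have $v_ku_l=O(x^{-1})$, so \eqref{RankOne} gives
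\[
v_ku_l=\cL\,(e^{tJ})_{kl}=\cL\Big(e^{\hbar t(k+l)/2}\sum_{i\geq0}\frac{\varsigma^{2i+l-k}}{i!\,(i+l-k)!}\Big).
\]
By the binomial theorem,
\[
\varsigma^{2i+1}=\frac2{\hbar^{2i+1}}\sum_{l=0}^i(-1)^l\binom{2i+1}l\sinh\frac{(2i+1-2l)\hbar t}2.
\]
This series is $O(t^{2i+1})$, so its transform is $T_i$ as written in \eqref{Ti}. Since $e^{\pm\hbar t/2}=\partial_t\varsigma\pm\frac\hbar2\varsigma$, we also have $\cL(e^{\pm\hbar t/2}\varsigma^{2i})=\big(\frac x{2i+1}\pm\frac\hbar2\big)T_i$. Comparing with \eqref{aPQ},
\[
v_{-1/2}u_{1/2}=\alpha,\qquad v_{1/2}u_{1/2}=P+Q,\qquad v_{-1/2}u_{-1/2}=P-Q.
\]
These are $-M_{22}$, $M_{21}$ and $-M_{12}$, and $M_{11}=1-M_{22}$.
\end{proof}

At this point the conjecture follows, as in \cite{M}, from Theorem \ref{ThmA} and \cite{DOSS}. The next subsection derives it from \eqref{OP} instead.

\subsection{The generating series}\label{SecWick}

We recall the standard facts on free fermions that we need (see \cite[Section 2]{OP} and \cite[Section 2]{AZ}). Let $\theta_k,\theta_k^*$, for $k\in\mathbb Z+\frac12$, be the fermions of the infinite wedge space, whose charge zero part has an orthonormal basis $|\lambda\rangle$ indexed by partitions. For a matrix $B$ with finitely many nonzero diagonals, put $\widehat B=\sum B_{kl}:\!\theta_k\theta_l^*\!:$. Write $\langle\cdot\rangle$ for the expectation in the vacuum $|\emptyset\rangle$, and $\langle\cdot\rangle^c$ for its connected part (cumulant).
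\begin{enumerate}
\item[(F1)] $[\widehat B_1,\widehat B_2]-\widehat{[B_1,B_2]}$ is a scalar, and $\widehat{X^m}|\lambda\rangle=\hbar^m(\mathbf p_m(\lambda)-\mathbf p_m(\emptyset))|\lambda\rangle$.
\item[(F2)] The operator $H=\widehat S$ adds a box in all possible ways, so $e^{sH}|\emptyset\rangle=\sum_\lambda s^{|\lambda|}\frac{\dim\lambda}{|\lambda|!}|\lambda\rangle$. Its adjoint $H^*=\widehat{S^{-1}}$ annihilates $|\emptyset\rangle$, and $[H^*,H]=1$.
\item[(F3)] (Wick's theorem.) The nonzero contractions are $\langle\theta_k^*\theta_k\rangle=1$ for $k>0$ and $\langle\theta_k\theta^*_k\rangle=1$ for $k<0$, and the connected pairings are single loops. Hence, for $n\geq2$,
\[
\langle\widehat B_1\cdots\widehat B_n\rangle^c=-\sum_{n\text{-cycles }(i_1\cdots i_n)}\Tr\big(B_{i_1}E^{i_1i_2}B_{i_2}E^{i_2i_3}\cdots B_{i_n}E^{i_ni_1}\big).
\]
Here $E^{ij}$ is the projector on the indices $k>0$ if $i<j$, and minus the projector on the indices $k<0$ if $i>j$. Both cases occur in every cycle, so each trace is a finite sum.
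\end{enumerate}

\begin{theorem}\label{ThmB}
For $n\geq2$, the expansion of $W_n$ at $z_1=\dots=z_n=\infty$ is $C_n$. Consequently, the conjecture \eqref{Conj} holds.
\end{theorem}

\begin{proof}
Fix $m_1,\dots,m_n\geq1$, and let $c$ be the coefficient of $\prod x_i^{-m_i-1}$ in $C_n$. The dimension constraint gives $2g-2+n=\sum m_i-2d$. So by \eqref{OP}, $c$ is the joint cumulant of the functions $\hbar^{m_i}\mathbf p_{m_i}$ for the weights $e^{-s^2}s^{2|\lambda|}(\dim\lambda/|\lambda|!)^2$, a polynomial in $s$, evaluated at $s=1/\hbar$. The factor $e^{-s^2}$ removes the components without marked points.

Let $U=e^{-sH}e^{sH^*}$. By (F2), the average for these weights of an operator $F$ diagonal in the basis $|\lambda\rangle$ is $e^{-s^2}\langle e^{sH^*}Fe^{sH}\rangle=\langle UFU^{-1}\rangle$. Since $[X,S^{\pm1}]=\pm\hbar S^{\pm1}$, conjugation by $e^{-sS}e^{sS^{-1}}$ turns $X$ into $X+s\hbar(S+S^{-1})$, which is $J$ at $s=1/\hbar$. Additive scalars do not affect cumulants of order $n\geq2$, so (F1) gives
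\[
c=\big\langle\widehat{J^{m_1}}\cdots\widehat{J^{m_n}}\big\rangle^c.
\]

Now apply (F3) and insert \eqref{RankOne}. Each trace factors over the edges $i\to j$ of its cycle:
\begin{equation}\label{Factor}
c=-\Big[\prod_ix_i^{-m_i-1}\Big]\sum_{n\text{-cycles}}\ \prod_{i\to j}K_{ij},\qquad K_{ij}=\sum_kE^{ij}_{kk}\,u_k(x_i)v_k(x_j).
\end{equation}
Here we work with formal Laurent series in $x_2/x_1,\dots,x_n/x_{n-1},1/x_n$. By \eqref{uv}, the product $u_k(x_i)v_k(x_j)$ is $(x_j/x_i)^{k-\frac12}$ times a power series. So each $K_{ij}$ converges formally, and the sums commute with the extraction of coefficients.

These sums telescope. By \eqref{Three},
\begin{gather*}
(x_i-x_j)\,u_k(x_i)v_k(x_j)=b_{k-\frac12}-b_{k+\frac12},\\
\text{where}\quad b_\nu=u_{\nu-\frac12}(x_i)\,v_{\nu+\frac12}(x_j)-u_{\nu+\frac12}(x_i)\,v_{\nu-\frac12}(x_j).
\end{gather*}
Hence, whether $i<j$ or $i>j$,
\[
K_{ij}=\frac{b_0}{x_i-x_j}=-\frac{\eta(x_j)\,\xi(x_i)}{x_j-x_i}.
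\]
Reversing the cycles and using $M=\xi\eta$, we see that $-\sum\prod K_{ij}$ is exactly \eqref{DefW}. The expansion of $(x_1-x_2)^{-2}$ contains no negative power of $x_2$. So \eqref{Factor} says that $c$ is the coefficient of $\prod x_i^{-m_i-1}$ in $W_n$.

No other monomial occurs in $W_n$. Indeed, by Proposition \ref{Poles} and symmetry, each coefficient in $\hbar$ of $W_n\,dx_1\cdots dx_n$ is holomorphic at $z_1=\dots=z_n=\infty$. This includes $W_2^{(0)}dx_1dx_2=\frac{dz_1dz_2}{(z_1z_2-1)^2}$. Thus $W_n=C_n$, and \eqref{Conj} follows from Proposition \ref{Explicit}.
\end{proof}

\section{Conclusion and outlooks}

Theorem \ref{ThmA}, Proposition \ref{Explicit} and Theorem \ref{ThmB} establish (A) and (B) in all genera and degrees. We end with two comments.
\begin{itemize}
\item The two theorems together show that, for $n\geq2$ and $2g-2+n>0$, the expansion of $\omega_n^{(g)}$ at infinity generates the stationary invariants of genus $g$. This recovers the Norbury-Scott correspondence \cite{NS,DOSS} for $n\geq2$ without Givental's formula.
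\item The proof of Theorem \ref{ThmA} uses only the pole structure and the loop equations. It would be interesting to carry it out for difference equations of higher order, such as those attached to orbifold projective lines.
\end{itemize}

\end{document}
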